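\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{yhmath}
\usepackage{hyperref}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Loc}{Loc}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\w}[1]{\wideparen{#1}}
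\newcommand{\invlim}{\varprojlim}
\newcommand{\ts}[1]{\texorpdfstring{$#1$}{}}
\newcommand{\be}{\begin{enumerate}[{(}a{)}]}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\qmb}[1]{\quad\mbox{#1}\quad}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title[A short proof of Kashiwara's equivalence]{A short proof of Kashiwara's equivalence for $\w{\D}$-modules on rigid analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ardakov and Wadsley's version of Kashiwara's equivalence for coadmissible $\w\D$-modules, for left and right modules and in the generality of Lie algebroids. The main step is to apply Taylor's formula twice: first to a module, and then to its module of relations.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Modules supported on a subvariety}
In \cite{AW1}, Ardakov and Wadsley attached to each smooth rigid analytic space $X$ a sheaf $\w\D_X$ of differential operators of infinite order. Its coadmissible modules take the place of the coherent $\D$-modules of the algebraic theory. In \cite{AW2} they showed that Kashiwara's theorem \cite[Theorem 1.6.1]{HTT} holds for these modules. That result has since been extended to equivariant modules by Ardakov \cite{Ard}, and it is an input to the derived version of Bode \cite{Bode}. Soor \cite{Soor} has proved an analogue for crystals, on which no coadmissibility condition is imposed.

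The purpose of this paper is to give a simpler proof. We use the foundations of \cite{AW1} and \cite{ST}, but no result of \cite{AW2}.

\subsection{Main results}
Let $K$ be a complete discretely valued field of characteristic zero.

\begin{MainThm}\label{ThmA}
If $Y$ is a smooth closed analytic subset of a smooth rigid $K$-analytic space $X$, then there is a natural equivalence
\[\left\{\begin{array}{c}\text{coadmissible $\w\D_X$-modules}\\ \text{supported on $Y$}\end{array}\right\}
\cong
\left\{\begin{array}{c}\text{coadmissible}\\ \text{$\w\D_Y$-modules}\end{array}\right\},\]
both for left modules and for right modules.
\end{MainThm}

It costs nothing to replace the tangent sheaf by a Lie algebroid $\sL$, and $\w\D_X$ by the completed enveloping algebra $\w{\sU(\sL)}$, as in \cite[Theorems 6.10 and 7.1]{AW2}. We write $M[I]$ for the set of elements of a module $M$ that are killed by $I$.

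\begin{MainThm}\label{ThmB}
Let $\sL$ be a Lie algebroid on a rigid $K$-analytic space $X$, and let $\iota\colon Y\to X$ be the closed embedding defined by a radical coherent ideal $\I$. Suppose that $\I/\I^2$ is locally free on $Y$, with dual $\N_{Y/X}$, and that the natural map $\iota^\ast\sL\to\N_{Y/X}$ is surjective, with kernel $\sL_Y$. Then there is a natural equivalence
\[\iota^\natural\colon\left\{\begin{array}{c}\text{coadmissible $\w{\sU(\sL)}$-modules}\\ \text{supported on $Y$}\end{array}\right\}
\stackrel{\cong}{\longrightarrow}
\left\{\begin{array}{c}\text{coadmissible}\\ \text{$\w{\sU(\sL_Y)}$-modules}\end{array}\right\}.\]
For a sufficiently small affinoid open $Z\subseteq X$, with $I=\I(Z)$, it is given by
\[(\iota^\natural\sM)(Z\cap Y)=\begin{cases}\sM(Z)[I]&\text{for right modules,}\\ \det(I/I^2)\otimes_{\cO(Z\cap Y)}\sM(Z)[I]&\text{for left modules.}\end{cases}\]
\end{MainThm}

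The functor and the hypotheses are compared with those of \cite{AW2} in \S\ref{ProofA}.

\subsection{Comparison with earlier proofs}
Locally, the problem concerns a finitely generated module $M$ over a Banach algebra $U$ of differential operators, and the subalgebra $V$ of operators that involve only the directions along $Y$. One must show that $M[I]$ is finitely generated over $V$ and that $U\otimes_VM[I]\to M$ is bijective. In \cite[\S\S4.3--4.7]{AW2}, finite generation and injectivity come first. They are obtained by constructing a lattice stable under divided powers, reducing it modulo a uniformiser, and using filtrations and faithful flatness.

We begin with surjectivity. Taylor's formula shows that $M$ is a quotient of $U\otimes_VN$ for \emph{some} finitely generated $N\subseteq M[I]$. Now $U\otimes_VN$ is an explicit space of power series, and Taylor's formula visibly converges on each of its elements. It therefore applies to the kernel of $U\otimes_VN\to M$, and forces this kernel to vanish. This gives injectivity and the equality $N=M[I]$ at once, with none of the tools just listed and with no induction on the codimension.

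The passage to sheaves also becomes shorter. One base change formula gives both coadmissibility and compatibility with localisation. We then globalise only one functor, because being an equivalence can be checked locally. As a result we do not need the side-switching theory of \cite[\S3]{AW2}, the transfer bimodule and the submodules $M_\infty(I)$ of \cite[\S5]{AW2}, or the results on abelian sheaves in \cite[Appendix A]{AW2}.

Several ingredients are not new. Our coordinates are the standard bases of \cite[\S5.2]{AW2}. Our small elements and our form of Taylor's formula are several-variable versions of the space $M_{\mathrm{dp}}(f)$ and the operators $e_j$ of \cite[\S\S4.2, 4.8, 4.9]{AW2}. The idea of Lemma \ref{Support} is that of \cite[\S6.6]{AW2}. The device of applying a generation statement a second time, to a kernel, is borrowed from the proof of Berthelot's analogous theorem for $\mathscr{D}^\dagger$-modules, for which see Caro \cite[Appendix]{Caro} and Huyghe--Schmidt \cite{HS}. In that setting, generation rests on a lemma about matrices of differential operators.

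\subsection{Structure of this paper}
Section \ref{Review} states the foundational results that we quote. Section \ref{Banach} contains the argument described above. In Section \ref{Affinoid} we apply it to affinoids that admit coordinates, and in Section \ref{Main} we glue.

\subsection{Conventions}
The valuation ring of $K$ is $\R$, and $\pi\in\R$ satisfies $0<|\pi|<1$. Modules are left modules unless we say otherwise. A sheaf on $X$ is \emph{supported on $Y$} if its restriction to $X\setminus Y$ is zero, that is, if it vanishes on every affinoid open disjoint from $Y$.

\section{Review of coadmissible modules}\label{Review}

Everything in this section holds for right modules as well.

\subsection{Banach modules}\label{RevBan}
For a $K$-Banach space $E$, let $c_0(E)$ be the Banach space of families in $E$ that tend to zero, indexed by a countable set that will be clear from the context. By the open mapping theorem, $c_0$ preserves exact sequences of Banach spaces and continuous linear maps.

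Let $U$ be a left Noetherian $K$-Banach algebra. By \cite[Proposition 2.1]{ST}, a finitely generated $U$-module $M$ has a unique Banach module topology, and all its submodules are closed. This topology is the quotient topology from any finite free module mapping onto $M$. So we may assume that $\|um\|\le\|u\|\|m\|$, and every $U$-linear map from $M$ to a Banach $U$-module is continuous.

Every such $M$ is finitely presented. Hence a natural transformation between right exact functors on finitely generated $U$-modules is an isomorphism as soon as it is one on $U$.

\subsection{Fr\'echet--Stein algebras}\label{RevFS}
Let $U=\invlim U_n$ be a Fr\'echet--Stein algebra. A \emph{coherent system} is a sequence of finitely generated $U_n$-modules $M_n$ with isomorphisms $U_n\otimes_{U_{n+1}}M_{n+1}\cong M_n$. By \cite[Corollaries 3.1 and 3.3]{ST}, the rules
\[M=\invlim M_n\qmb{and}M_n=U_n\otimes_UM\]
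define an equivalence between coherent systems and coadmissible $U$-modules. The inverse limit topology on $M$ is its \emph{canonical topology}. Neither this topology nor the notion of coadmissibility depends on the presentation of $U$ \cite[\S3]{ST}. In particular, we may discard finitely many $n$.

\subsection{Completed enveloping algebras}\label{RevEnv}
Let $A$ be a $K$-affinoid algebra and let $L$ be a $(K,A)$-Lie algebra \cite[\S2.1]{AW1} with an $A$-basis $\partial_1,\ldots,\partial_d$. We write $\partial(a)$ for the action of $\partial\in L$ on $a\in A$, so that $[\partial,a]=\partial(a)$ in the enveloping algebra $U(L)$.

Choose an affine formal model $\A$ in $A$. For all large $n$, the lattice $\cL_n=\bigoplus_i\A\pi^n\partial_i$ preserves $\A$ and is closed under the bracket. We only consider such $n$, and set
\[U_n:=K\otimes_\R\widehat{U(\cL_n)},\]
where the completion is $\pi$-adic. By \cite[\S6.2 and Theorem 6.4]{AW1}, the $U_n$ are two-sided Noetherian Banach algebras, and they present $\w{U(L)}:=\invlim U_n$ as a two-sided Fr\'echet--Stein algebra. This algebra is independent of the choices made, and $U(L)$ is dense in it.

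We have $\|\pi^n\partial_i\|\le1$ in $U_n$. Rinehart's Poincar\'e--Birkhoff--Witt theorem \cite[Theorem 3.1]{Rin} says that $\operatorname{gr}U(\cL_n)=\operatorname{Sym}_\A\cL_n$. Therefore
\begin{equation}\label{PBW}
c_0(A)\longrightarrow U_n,\qquad (a_\alpha)\longmapsto\sum_{\alpha\in\mathbb{N}^d}(\pi^n\partial_1)^{\alpha_1}\cdots(\pi^n\partial_d)^{\alpha_d}a_\alpha
\end{equation}
is an isomorphism of Banach spaces. This remains true if the coefficients are written on the left, or if the basis is reordered.

\subsection{Localisation}\label{RevLoc}
A \emph{Lie algebroid} on $X$ is a vector bundle $\sL$ whose sections over the affinoid opens $\Sp A$ are compatibly $(K,A)$-Lie algebras. It determines a sheaf of algebras $\w{\sU(\sL)}$ \cite[Theorem 9.3]{AW1}, and $\w\D_X:=\w{\sU(\T_X)}$ for smooth $X$. Coadmissibility of a $\w{\sU(\sL)}$-module is by definition a local condition.

Suppose that $X=\Sp A$ and that $L=\sL(X)$ is free. Given an affinoid subdomain $X'=\Sp A'$, we use primes for the corresponding objects on $X'$. We form them using the same basis and a model $\A'$ containing the image of $\A$, so that there are continuous homomorphisms $U_n\to U_n'$ for large $n$.

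\begin{thm}[{\cite[\S7.3 and Theorems 8.2, 9.4, 9.5]{AW1}}]
The functor of global sections is an equivalence from coadmissible $\w{\sU(\sL)}$-modules to coadmissible $\w{U(L)}$-modules. It has a quasi-inverse $\Loc$ for which
\[\Loc(M)(X')=\w{U(L')}\underset{\w{U(L)}}{\w\otimes}M\]
is the coadmissible module defined by the coherent system $(U_n'\otimes_{U_n}M_n)$.
\end{thm}

\section{Kashiwara's equivalence for Banach algebras}\label{Banach}

\subsection{Small modules}\label{Setup}
In this section $U$ is a left Noetherian $K$-Banach algebra and $V$ is a closed left Noetherian subalgebra. We are given elements $x_1,\ldots,x_r\in U$ of norm at most $1$ and central elements $t_1,\ldots,t_r$ of $V$. For $\alpha\in\mathbb{N}^r$, write
\[x^\alpha=x_1^{\alpha_1}\cdots x_r^{\alpha_r},\qquad \tilde x^\alpha=x_r^{\alpha_r}\cdots x_1^{\alpha_1},\qquad t^{[\alpha]}=\frac{t_1^{\alpha_1}\cdots t_r^{\alpha_r}}{\alpha_1!\cdots\alpha_r!}.\]
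The $x_i$ need not commute with each other. We assume that
\be
\item $[x_i,t_j]=\delta_{ij}$ for all $i,j$, and
\item the map $c_0(V)\to U$ given by $(v_\alpha)\mapsto\sum_\alpha x^\alpha v_\alpha$ is bijective.
\ee
Let $e_i\in\mathbb{N}^r$ be the $i$-th unit vector. It follows from (a) that
\begin{equation}\label{Comm}
t_ix^\alpha=x^\alpha t_i-\alpha_ix^{\alpha-e_i}\qmb{and}t_i\tilde x^\alpha=\tilde x^\alpha t_i-\alpha_i\tilde x^{\alpha-e_i}.
\end{equation}
For a $U$-module $M$, let $M[t]$ be the $V$-submodule of elements killed by every $t_i$.

\begin{defn}
An element $m$ of a finitely generated $U$-module is \emph{small} if $t^{[\alpha]}m\to0$ as $|\alpha|\to\infty$. A \emph{small module} is a finitely generated $U$-module that is generated by small elements.
\end{defn}

\subsection{Induced modules}\label{Induced}
These are spaces of power series in the $x_i$, on which $-t_i$ acts by differentiation.

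\begin{lem}
Let $N$ be a finitely generated $V$-module killed by $t_1,\ldots,t_r$. Then every element of $U\otimes_VN$ is small, and $y\mapsto1\otimes y$ is a bijection $N\to(U\otimes_VN)[t]$.
\end{lem}
\begin{proof}
For any finitely generated $V$-module $N$ there is a natural continuous map
\[c_0(N)\longrightarrow U\otimes_VN,\qquad(y_\alpha)\longmapsto\sum_\alpha x^\alpha\otimes y_\alpha.\]
Both sides are right exact in $N$, and the map is bijective for $N=V$ by \S\ref{Setup}(b). So it is always bijective. If the $t_i$ kill $N$, then (\ref{Comm}) gives
\[t^{[\beta]}\sum_\alpha x^\alpha\otimes y_\alpha=(-1)^{|\beta|}\sum_{\alpha\ge\beta}x^{\alpha-\beta}\otimes\binom{\alpha}{\beta}y_\alpha.\]
The coefficients on the right have norm at most $\sup_{|\alpha|\ge|\beta|}\|y_\alpha\|$, which tends to zero as $|\beta|\to\infty$. This proves the first claim. Now take $\beta=e_i$. Since $K$ has characteristic zero, $t_i$ kills $\sum x^\alpha\otimes y_\alpha$ if and only if $y_\alpha=0$ whenever $\alpha_i>0$. This proves the second.
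\end{proof}

\subsection{Taylor's formula}\label{Taylor}
Smallness is what makes the following series converge.

\begin{lem}
Every small element $m$ of a finitely generated $U$-module $M$ lies in $U\cdot M[t]$.
\end{lem}
\begin{proof}
The elements $t^{[\alpha]}t^{[\beta]}m=\binom{\alpha+\beta}{\alpha}t^{[\alpha+\beta]}m$ tend to zero as $|\alpha|+|\beta|\to\infty$, and $\|x_i\|\le1$. So the series below converge and may be rearranged freely. Put
\[m_\beta:=\sum_\alpha\tilde x^\alpha t^{[\alpha]}t^{[\beta]}m.\]
Using (\ref{Comm}) and the identity $\alpha_it^{[\alpha]}=t_it^{[\alpha-e_i]}$ for $\alpha_i>0$, we find that
\[t_im_\beta=\sum_\alpha\tilde x^\alpha t_it^{[\alpha]}t^{[\beta]}m-\sum_{\alpha\ge e_i}\tilde x^{\alpha-e_i}t_it^{[\alpha-e_i]}t^{[\beta]}m=0.\]
Thus $m_\beta\in M[t]$. Moreover
\[\sum_\beta(-1)^{|\beta|}x^\beta m_\beta=\sum_\gamma\Bigg(\sum_{\alpha+\beta=\gamma}\frac{(-1)^{|\beta|}x^\beta\tilde x^\alpha}{\beta!\,\alpha!}\Bigg)t^\gamma m=m,\]
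because the inner sum is the coefficient of $z^\gamma$ in the formal power series
\[e^{-z_1x_1}\cdots e^{-z_rx_r}\cdot e^{z_rx_r}\cdots e^{z_1x_1}=1\in U[[z_1,\ldots,z_r]].\]
So $m$ lies in the closure of the submodule $U\cdot M[t]$, which is closed by \S\ref{RevBan}.
\end{proof}

\subsection{The equivalence}\label{BanKash}
We now use Lemma \ref{Taylor} twice.

\begin{thm}
The functors $M\mapsto M[t]$ and $N\mapsto U\otimes_VN$ are quasi-inverse equivalences between small $U$-modules and finitely generated $V$-modules killed by $t_1,\ldots,t_r$.
\end{thm}
\begin{proof}
In view of Lemma \ref{Induced}, we need only show that if $M$ is small, then $M[t]$ is finitely generated over $V$ and $U\otimes_VM[t]\to M$ is bijective.

By Lemma \ref{Taylor}, $M=U\cdot M[t]$. As $M$ is finitely generated, there is a finitely generated $V$-submodule $N\subseteq M[t]$ such that $U\otimes_VN\to M$ is surjective. Let $P$ be the kernel. It is a finitely generated $U$-module and carries the subspace topology, so all its elements are small by Lemma \ref{Induced}. Hence $P=U\cdot P[t]$ by Lemma \ref{Taylor}. But Lemma \ref{Induced} also gives
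\[P[t]=P\cap(1\otimes N),\]
which is zero because $N\to M$ is injective. So $P=0$ and $U\otimes_VN\cong M$. By Lemma \ref{Induced} again, $M[t]=N$.
\end{proof}

\begin{cor}
Suppose that $(U',V',x',t')$ also satisfies the assumptions of \S\ref{Setup}, with the same $r$. Let $U\to U'$ be a $K$-algebra homomorphism which sends $V$ into $V'$ and each $t_i$ into $K^\times t_i'$. If $M$ is a small $U$-module, then $M':=U'\otimes_UM$ is small and the natural map
\[V'\otimes_VM[t]\longrightarrow M'[t']\]
is bijective.
\end{cor}
\begin{proof}
By the Theorem, $N':=V'\otimes_VM[t]$ is a finitely generated $V'$-module and $M'\cong U'\otimes_VM[t]\cong U'\otimes_{V'}N'$. The $t_i'$ are central in $V'$, so they kill $N'$. Both claims now follow from Lemma \ref{Induced}.
\end{proof}

\section{Kashiwara's equivalence for affinoids}\label{Affinoid}

For the rest of the paper we keep the hypotheses of Theorem \ref{ThmB}.

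\subsection{Charts}\label{Charts}
For an affinoid open $Z=\Sp A$ of $X$, write $I=\I(Z)$, $B=A/I$ and $L=\sL(Z)$. The map $\iota^\ast\sL\to\N_{Y/X}$ sends the class of $\partial\in L$ to the functional $a\mapsto\partial(a)+I$ on $I/I^2$. Hence
\[L_Y:=\sL_Y(Z\cap Y)=N_L(I)/IL,\qmb{where}N_L(I):=\{\partial\in L:\partial(I)\subseteq I\}.\]
The Lie algebra $N_L(I)$ acts on $B$, and $IL$ is a Lie ideal in it that acts trivially. Also $\sL_Y$ is locally free, being the kernel of a surjection of vector bundles. So $\sL_Y$ is a Lie algebroid on $Y$.

\begin{defn}
\emph{Coordinates} on $Z$ consist of an $A$-basis $\partial_1,\ldots,\partial_d$ of $L$ and generators $f_1,\ldots,f_r$ of $I$, with $0\le r\le d$, such that $\partial_i(f_j)=\delta_{ij}$ for all $i\le d$ and $j\le r$. A \emph{chart} is an affinoid open that admits coordinates. We write $\B$ for the set of affinoid opens that are charts or are disjoint from $Y$.
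\end{defn}

Coordinates restrict to affinoid subdomains, so $\B$ is closed under passing to these.

\begin{lem}
Every admissible open subset of $X$ has an admissible covering by members of $\B$.
\end{lem}
\begin{proof}
It is enough to cover an affinoid $Z=\Sp A$. Let $\mathfrak m\supseteq I$ be a maximal ideal, and choose $f_1,\ldots,f_r\in I$ that give a basis of the Zariski localisation $(I/I^2)_{\mathfrak m}$ over $B_{\mathfrak m}$. The linear map
\[L_{\mathfrak m}\longrightarrow A_{\mathfrak m}^r,\qquad\partial\longmapsto(\partial(f_1),\ldots,\partial(f_r))\]
is surjective modulo $I$ by hypothesis. By Nakayama's Lemma this map is surjective and the $f_j$ generate $I_{\mathfrak m}$. Its kernel is a direct summand of $L_{\mathfrak m}$, and is therefore free. Let $\partial_1,\ldots,\partial_r$ lift the standard basis of $A_{\mathfrak m}^r$, and let $\partial_{r+1},\ldots,\partial_d$ be a basis of the kernel.

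These data and their properties spread out to $A[1/h]$ for some $h\notin\mathfrak m$, and then every affinoid subdomain contained in $\{h\ne0\}$ is a chart. The sets $\{h\ne0\}$ obtained in this way, together with $Z\setminus Y$, form a Zariski covering of $Z$. Such coverings are admissible by \cite[Corollary 9.1.4/7]{BGR}.
\end{proof}

\subsection{The algebras attached to a chart}\label{Algebras}
\textbf{In the rest of Section \ref{Affinoid}, $X=\Sp A$ is a chart with fixed coordinates.}

The elements of $L$ that kill every $f_j$ form the $(K,A)$-Lie subalgebra
\[C=A\partial_{r+1}\oplus\cdots\oplus A\partial_d.\]
An element $\sum a_i\partial_i$ lies in $N_L(I)$ if and only if $a_1,\ldots,a_r\in I$. Hence $N_L(I)=C+IL$, and $L_Y=C/IC$ is free over $B$ on the images of $\partial_{r+1},\ldots,\partial_d$.

Let $U_n$, $V_n$ and $W_n$ be the Banach algebras that \S\ref{RevEnv} attaches to $L$, $C$ and $L_Y$ with these bases, using the image of $\A$ as the model in $B$. Write $W=\w{U(L_Y)}=\invlim W_n$. By (\ref{PBW}), $V_n$ is a closed subalgebra of $U_n$. The $f_j$ commute with $A$ and $C$, so they are central in $V_n$. Grouping the terms of (\ref{PBW}) according to $(\alpha_1,\ldots,\alpha_r)$ shows that $V_n\subseteq U_n$ satisfies the assumptions of \S\ref{Setup} with
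\[x_i=\pi^n\partial_i\qmb{and}t_i=\pi^{-n}f_i\qquad(1\le i\le r).\]
Note that $E[t]=E[I]$ for any $U_n$-module $E$. Applying $c_0$ to the exact sequence $A^r\to A\to B\to0$ defined by the $f_j$ gives
\[W_n=V_n/(f_1,\ldots,f_r).\]
So $W_n$-modules are the same as $V_n$-modules killed by $t_1,\ldots,t_r$. Corollary \ref{BanKash} applies to the maps $U_{n+1}\to U_n$, and also to the maps $U_n\to U_n'$ given by an affinoid subdomain $X'$.

Because (\ref{PBW}) is left--right symmetric, the opposite algebras satisfy the assumptions of \S\ref{Setup} as well, with $-t_i$ in place of $t_i$. The statements and proofs in the rest of this section therefore apply equally to right modules.

\subsection{Support and smallness}\label{Support}
We first work out what it means for a module to vanish on a Laurent domain.

\begin{lem}
Let $g\in A$, let $X'=X(1/g)$, and let $n$ be large enough for $U_n'$ to be defined. If $E$ is a finitely generated $U_n$-module with $U_n'\otimes_{U_n}E=0$, then $g^km\to0$ as $k\to\infty$ for all $m\in E$.
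\end{lem}
\begin{proof}
For any finitely generated $U_n$-module $E$, let $E\langle z\rangle\cong c_0(E)$ be the space of power series whose coefficients tend to zero. Since $g^{-1}$ is power-bounded in $A'$, there is a natural map
\[E\langle z\rangle/(1-gz)E\langle z\rangle\longrightarrow U_n'\otimes_{U_n}E,\qquad\sum y_kz^k\longmapsto\sum g^{-k}\otimes y_k.\]
It is bijective for $E=U_n$. To see this, use (\ref{PBW}) with coefficients on the left, and apply $c_0$ to the exact sequence
\[A\langle z\rangle\xrightarrow{\ 1-gz\ }A\langle z\rangle\longrightarrow A'\longrightarrow0.\]
Both sides of the map are right exact in $E$, so it is always bijective. If its target is zero, then each $m\in E$ can be written as $(1-gz)\sum y_kz^k$ with $y_k\to0$. This equation forces $y_k=g^km$.
\end{proof}

\begin{prop}
Let $M$ be a coadmissible $\w{U(L)}$-module. Then $\Loc(M)$ is supported on $Y$ if and only if every $M_n$ is a small $U_n$-module.
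\end{prop}
\begin{proof}
Suppose that every $M_n$ is small, and let $X'$ be an affinoid subdomain disjoint from $Y$. Then $M_n'=U_n'\otimes_{U_n}M_n$ is small by Corollary \ref{BanKash}, and $M_n'[I]=0$ because $IA'=A'$. So $M_n'=0$ by Theorem \ref{BanKash}, and $\Loc(M)(X')=0$.

Conversely, suppose that $\Loc(M)$ is supported on $Y$. Fix $n$, put $t_i=\pi^{-n}f_i$, and let $(m_l)\in M=\invlim M_l$. The image of $M$ generates $M_n$, so it suffices to show that $m_n$ is small.

Let $g=\lambda t_i$ with $\lambda\in K^\times$. Then $X'=X(1/g)$ is disjoint from $Y$, so $U_l'\otimes_{U_l}M_l=0$ for large $l$ by \S\ref{RevFS} and Theorem \ref{RevLoc}. The Lemma gives $g^km_l\to0$, and hence $g^km_n\to0$ by the continuity of $M_l\to M_n$. Since $\lambda$ is arbitrary,
\[\rho^k\|t_i^km_n\|\to0\qmb{as}k\to\infty,\qmb{for all}\rho>0\text{ and all }i.\]
Choose $c\ge1$ such that $\|t_j\|\le c$ for all $j$ and $|1/k!|\le c^k$ for all $k$. Given $\alpha\in\mathbb{N}^r$, let $k=\alpha_i$ be its largest entry, so that $|\alpha|\le rk$. Then
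\[\|t^{[\alpha]}m_n\|\le c^{2rk}\|t_i^km_n\|,\]
and this tends to zero as $|\alpha|\to\infty$.
\end{proof}

\subsection{The equivalence on a chart}\label{ChartKash}
Both parts of the next result come from the base change formula of Corollary \ref{BanKash}.

\begin{thm}\hfill
\be
\item The functor $\sM\mapsto\sM(X)[I]$ is an equivalence from coadmissible $\w{\sU(\sL)}$-modules supported on $Y$ to coadmissible $W$-modules.
\item For every such $\sM$ and every affinoid subdomain $X'$ of $X$, restriction induces an isomorphism
\[W'\underset{W}{\w\otimes}\sM(X)[I]\stackrel{\cong}{\longrightarrow}\sM(X')[I'].\]
\ee
\end{thm}
\begin{proof}
(a) By \S\ref{RevFS}, Theorem \ref{RevLoc} and Proposition \ref{Support}, the first category is equivalent to that of coherent systems $(M_n)$ of small $U_n$-modules. The second is equivalent to that of coherent systems $(N_n)$ of $W_n$-modules.

Given $(M_n)$, the system $(M_n[I])$ is coherent by Corollary \ref{BanKash} applied to $U_{n+1}\to U_n$. Given $(N_n)$, the system $(U_n\otimes_{V_n}N_n)$ is coherent because tensor products are associative. These constructions are quasi-inverse by Theorem \ref{BanKash}. Finally $\invlim(M_n[I])=(\invlim M_n)[I]$.

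(b) This map is the inverse limit of the maps $W_n'\otimes_{W_n}M_n[I]\to(U_n'\otimes_{U_n}M_n)[I']$. These are bijective by Corollary \ref{BanKash} applied to $U_n\to U_n'$.
\end{proof}

\section{Proofs of the main results}\label{Main}

\subsection{Independence of coordinates}\label{Indep}
Let $Z$ be a chart, let $\sM$ be a coadmissible module on $Z$ supported on $Z\cap Y$, and put $M=\sM(Z)$. Define
\[H(Z):=\begin{cases}M[I]&\text{if $\sM$ is a right module,}\\ \det(I/I^2)\otimes_BM[I]&\text{if $\sM$ is a left module.}\end{cases}\]
Choose coordinates on $Z$. The classes of the $f_j$ form a $B$-basis of $I/I^2$, as one sees by applying the $\partial_i$ to a relation. So $\eta=f_1\wedge\cdots\wedge f_r$ freely generates $\det(I/I^2)$, and we can use it to identify $H(Z)$ with $M[I]$ for left modules too. In both cases Theorem \ref{ChartKash} makes $H(Z)$ into a coadmissible $W$-module.

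\begin{lem}
This $W$-module structure on $H(Z)$ does not depend on the coordinates.
\end{lem}
\begin{proof}
Give $H(Z)\cong M[I]$ the topology induced by the canonical topology of $M$. This does not depend on $\eta$, because units of $B$ act on $M[I]$ by homeomorphisms. Since $W_n$ is a Banach quotient of $V_n$, it acts continuously on $M_n[I]\subseteq M_n$, so $W$ acts continuously on $H(Z)$. As $U(L_Y)$ is dense in $W$, it suffices to describe the actions of $B$ and $L_Y$ without coordinates. For $B$ there is nothing to do.

The Lie algebra $N_L(I)$ preserves $M[I]$, because $[\partial,a]=\partial(a)\in I$ for $\partial\in N_L(I)$ and $a\in I$. It also acts on $I/I^2$. By the Leibniz rule it therefore acts canonically on $H(Z)$. The subalgebra $C$ kills $\eta$, so on $C$ this action agrees with the one defined by the coordinates. Since $N_L(I)=C+IL$, it remains to check that $IL$ acts as zero.

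Let $a\in I$, $\partial\in L$ and $m\in M[I]$. For right modules, $m(a\partial)=(ma)\partial=0$. For left modules,
\[(a\partial)m=\partial(am)-\partial(a)m=-\partial(a)m.\]
On the other hand, $a\partial$ acts on $I/I^2$ by the $B$-linear map $h\mapsto\partial(h)a$, whose trace is $\partial(a)$. So it acts on $\det(I/I^2)$ as multiplication by $\partial(a)$, and the two contributions cancel.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB}}
For a chart $Z$, put $\iota_Z^\natural\sM:=\Loc H(Z)$. By Theorems \ref{ChartKash}(a) and \ref{RevLoc}, this is an equivalence from coadmissible $\w{\sU(\sL)}$-modules on $Z$ supported on $Z\cap Y$ to coadmissible $\w{\sU(\sL_Y)}$-modules on $Z\cap Y$. If $Z\in\B$ is disjoint from $Y$, then both categories are zero, and we put $\iota_Z^\natural=0$.

Let $Z'$ be an affinoid subdomain of a chart $Z$. By Lemma \ref{Indep} we may compute $H(Z')$ using coordinates restricted from $Z$. Theorem \ref{ChartKash}(b) then shows that the restriction map $H(Z)\to H(Z')$ extends to an isomorphism
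\begin{equation}\label{Res}
(\iota_Z^\natural\sM)|_{Z'\cap Y}\stackrel{\cong}{\longrightarrow}\iota_{Z'}^\natural(\sM|_{Z'}).
\end{equation}
The extension is unique, because the image of $H(Z)$ generates each $W_n'\otimes_WH(Z)$. Hence the isomorphisms (\ref{Res}) are natural in $\sM$ and transitive for $Z''\subseteq Z'\subseteq Z$.

Sheaves of modules and their morphisms glue along admissible coverings, and coadmissibility and support are local conditions. So by Lemma \ref{Charts}, the category of coadmissible modules on $X$ supported on $Y$ is equivalent to the category of families of such modules $\sM_Z$, one on each $Z\in\B$, equipped with transitive isomorphisms $\sM_Z|_{Z'}\cong\sM_{Z'}$ for $Z'\subseteq Z$.

In the same way, coadmissible modules on $Y$ are equivalent to such families on the sets $Z\cap Y$, again indexed by $Z\in\B$. Indeed, the coverings that Lemma \ref{Charts} provides for $X$ and for finite intersections of members of $\B$ remain admissible after intersecting with $Y$.

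The equivalences $\iota_Z^\natural$ and the isomorphisms (\ref{Res}) define an equivalence between these two categories of families. This is the required functor $\iota^\natural$, and by construction $(\iota^\natural\sM)(Z\cap Y)=H(Z)$ for every chart $Z$. \qed

\subsection{Proof of Theorem \ref{ThmA}}\label{ProofA}
When $X$ and $Y$ are smooth, the conormal sequence
\[0\to\I/\I^2\to\iota^\ast\Omega^1_X\to\Omega^1_Y\to0\]
is exact and locally split \cite[Proposition 2.5]{BLR}. So $\I/\I^2$ is locally free, and dualising shows that $\iota^\ast\T_X\to\N_{Y/X}$ is surjective with kernel $\T_Y$. Theorem \ref{ThmA} is thus the case $\sL=\T_X$ of Theorem \ref{ThmB}. \qed

\begin{rmks}
(a) The equivalence is the same as the one in \cite{AW2}. For right modules, $\iota^\natural$ is given there by the same formula, and the pushforward $\iota_+$ is given on a chart by the completed tensor product over $W$ with $\w{U(L)}/I\w{U(L)}$. On a chart, the evaluation map $\iota_+\iota^\natural\sM\to\sM$ is the inverse limit of the maps
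\[M_n[I]\otimes_{W_n}(U_n/IU_n)=M_n[I]\otimes_{V_n}U_n\longrightarrow M_n,\]
which are bijective by Theorem \ref{BanKash}. So $\iota_+$ is quasi-inverse to $\iota^\natural$. For left modules, \cite{AW2} switches sides on both $X$ and $Y$. The net effect is to twist by $\iota^\ast(\det\sL)^{-1}\otimes\det\sL_Y\cong\det(\I/\I^2)$, as we have done.

(b) The Lie algebroid statements in \cite{AW2} ask for $\N_{Y/X}$ to be locally free, but the proof in \cite[\S6.2]{AW2} uses that $\I/\I^2$ is locally free. This makes no difference to Theorem \ref{ThmA}. In general the condition on $\N_{Y/X}$ is not enough. For example, take $A=K\langle u,v\rangle/(uv)$, $I=(v)$ and $\sL=0$, so that coadmissible modules are coherent sheaves and $\iota_+=\iota_\ast$. Then $I/I^2\cong A/(u,v)$, so $\N_{Y/X}=0$. However, $A/(v^2)$ is supported on $Y$ and is not killed by $I$.
\end{rmks}

\end{document}
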